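# Deterministic batch-dynamic trees in optimal work and logarithmic span

Claude

*Autonomous unpublished manuscript*

## Abstract

A batch-dynamic tree structure stores a forest on $n$ vertices and handles $k$ updates or queries at once. The known structures with $O(k\log(1+n/k))$ work either use randomization, or need bounded degree and superlogarithmic span.

We give a deterministic structure for forests of arbitrary degree that attains this work with $O(\log n)$ span in the worst case. It answers batches of subtree, path, LCA and nearest-marked-vertex queries. The bounds hold in the binary-forking model with atomic exchange, and on the Common CRCW PRAM for batches grouped by vertex. We also handle path queries over arbitrary semigroups, and show that the work of an update and a query cannot both be improved for any batch size.

## 1 Introduction

In the dynamic trees problem, a forest changes by edge insertions (links) and deletions (cuts), and queries ask about its paths and subtrees. Link-cut trees [21], topology trees [14] and top trees [3] take $O(\log n)$ time per operation.

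The parallel version receives operations in batches. Tseng et al. [22] processed $k$ updates to Euler tour trees in $O(k\log(1+n/k))$ expected work. Acar et al. [1] did the same for rake-compress (RC) trees, which support more queries. Anderson and Blelloch [4] derandomized RC-trees for bounded degree, with span $O(\log n\log^{(c)}k)$ for any constant $c$. They asked whether deterministic $O(\log n)$ span is possible.

Ikram, Brady, Anderson and Blelloch [17] extended RC-trees to arbitrary degree and to several kinds of batch query. Their updates have $O(\log^2 n)$ span, and are randomized when the degree is unbounded. UFO trees [13] have since handled arbitrary degree directly. The link-cut trees of De Man and Dhulipala [12] reach $O(\log n)$ span with high probability in the binary-forking model. Every structure in the following table does $O(k\log(1+n/k))$ work per update batch, in expectation if it is randomized.

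| Structure | Degree | Deterministic | Update span | Model |
|---|---|---|---|---|
| RC-trees [4] | bounded | no | $O(\log n)$ | PRAM |
| RC-trees [4] | bounded | yes | $O(\log n\log^{(c)}k)$ | PRAM |
| Ternarized RC-trees [17] | any | no | $O(\log^2 n)$ | PRAM |
| UFO trees [13] | any | no | polylogarithmic | binary forking |
| Link-cut trees [12] | any | no | $O(\log n)$ | binary forking |
| **This paper** | any | yes | $O(\log n)$ | both (see Theorem 1) |

Throughout, $1\le k\le n^{O(1)}$, $\alpha$ is the inverse Ackermann function, and
$$W=k+k\log(1+n/k).$$
A batch is *grouped* if it lists the distinct vertices it mentions, each with the operations that mention it. For links, this is the adjacency-list format.

**Theorem 1.** *There is a deterministic data structure of $O(n)$ words for weighted forests of arbitrary degree that performs each of the following in $O(\log n)$ span. All bounds are worst case.*

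- *A batch of $k$ links, cuts, and changes of weights or marks, in $O(W)$ work.*
- *A batch of $k$ connectivity queries, subtree queries over a commutative semigroup, or nearest-marked-vertex queries, in $O(W)$ work.*
- *A batch of $k$ LCA queries or path queries over a commutative group, in $O(W)$ work.*
- *A batch of $k$ path queries over any semigroup, commutative or not, in $O(W+k\alpha(n))$ work. On the PRAM, path minima and maxima take $O(W)$ work.*

*The bounds hold for all batches in the binary-forking model with atomic exchange. For grouped batches they also hold with test-and-set alone, and on the Common CRCW PRAM.*

This answers the question of [4] and extends the answer to arbitrary degree. On the PRAM, the semisort used in [17] can group a batch, and it is then the only randomized step. Section 6 explains why grouping is a real obstacle there.

**Theorem 2.** *Let $1\le k\le n$. In the cell-probe model with $\Theta(\log n)$-bit words, any structure for batches of at most $k$ links, cuts and connectivity queries needs $\Omega(k\log(1+n/k))$ amortized probes per batch. This also holds in expectation for zero-error randomized structures.*

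The proof of Theorem 2 adapts the argument of Pătraşcu and Demaine [19] to batches. The span in Theorem 1 is also optimal in the binary-forking model when $k=n^{\Omega(1)}$, since reading a batch takes $\Omega(\log k)$ span.

**Approach.** Structures based on tree contraction break symmetry in each of $\Theta(\log n)$ rounds. We do so only in a constant number of list rankings. We maintain nested clusters with at most three boundary edges, as in [14], and assign levels by size, as in weight-balanced B-trees [6]. The balance condition on a cluster does not refer to its neighbors, so clusters untouched by an update stay valid.

An update first assembles the untouched clusters into a provisional hierarchy, using heavy paths [21] and the critical vertices of Gazit, Miller and Teng [15]. We prove that this hierarchy has only $O(k)$ defects per level, and only $O(1)$ at the scale of any one cluster. A single top-down pass then removes them.

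## 2 Background

### 2.1 Analysis and Models of Computation

**The PRAM.** As in [17], an algorithm is a sequence of parallel steps. The span is the number of steps, and the work is the total number of operations. Concurrent writers must write the same value. An operation knows only its index within the step, so we must account for load balancing.

**Binary forking.** In this model [7], asynchronous threads fork in two and synchronize by test-and-set. The span is the longest chain of instructions. Atomic exchange writes a word and returns its previous contents, and we use it only to group a batch. Here *deterministic* means that no random bits are used and that the bounds hold under every schedule.

In both models, words have $\Theta(\log n)$ bits and operations on weights take constant time.

**Parallel primitives.** The following lemma is proved in Appendix A.

**Lemma 3.** *In both models, each task below can be done deterministically in $O(m+\log n)$ work and $O(\log n)$ span, for $m\le n^{O(1)}$.*

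1. *Prefix sums, filtering, and sorting by integer keys of value $O(\log n)$, on $m$ items.*
2. *Ranking doubly linked lists and cycles with $m$ elements. By Euler tours, this roots a forest and gives subtree sums and root-path sums over a commutative group.*
3. *Preprocessing an $m$-vertex rooted forest for constant-time LCA queries.*
4. *A **sweep**: a top-down or bottom-up computation with constant time per node on an $m$-node forest of bounded fan-out. The nodes must carry integer levels of value $O(\log n)$ that increase strictly toward the roots.*
5. *A **climb**: running non-forking threads that take $O(\log n)$ steps each and $m$ steps in total. They may test-and-set flags, provided each flag is approached from $O(1)$ known directions, by at most one thread from each.*

Since $W=\Omega(\log n)$, the additive $\log n$ is harmless.

### 2.2 Cluster Hierarchies

In Sections 2.2–4, $G$ is a forest of maximum degree three on $N=\Theta(n)$ vertices. A *port* of a vertex set $Z$ is an edge with exactly one endpoint in $Z$, called its inner endpoint. We write $\partial Z$ for the set of ports.

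A *cluster* is a nonempty connected vertex set with at most three ports. Its *level* is
$$\lambda(X)=\lceil\log_8|X|\rceil .$$

A *hierarchy* $H$ is a family of clusters, any two nested or disjoint, that includes every singleton and every tree of $G$. Inclusion makes $H$ a rooted forest with fewer than $2N$ members. Each member stores its size, ports, parent and children.

The *layer* $H_j$ consists of the maximal members of level at most $j$. It partitions the vertices. A member of $H_j$ is *thin* if it has one or two ports and level less than $j$.

**Definition 4.** A hierarchy is *balanced* if every child $Y$ of a member $X$ has $\lambda(Y)\le\lambda(X)-1$, with equality unless $Y$ has three ports.

Our data structure is a balanced hierarchy. Initially it consists of the singletons of the empty forest.

## 3 Batch Updates on Balanced Hierarchies

### 3.1 Useful Properties

**Lemma 5.** *Suppose a connected set with $p$ ports is partitioned into clusters that each have a port, and $c_i$ of them have $i$ ports. Then $c_3=c_1+p-2$. Hence if $p\le3$ there are at most $2(c_1+c_2)+1$ parts, and if $p\le2$ some part has at most two ports.*

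*Proof.* The parts form a tree, so $c_1+2c_2+3c_3=2(c_1+c_2+c_3-1)+p$. ∎

**Lemma 6.** *In a balanced hierarchy $H$:*

1. *every member has at most 127 children;*
2. *no layer has a thin member, and $H_j$ has $O(N/8^j)$ members with a port;*
3. *any $O(k)$ vertices have $O(W)$ ancestors in total.*

*Proof.* (1) A child of $X$ with at most two ports has more than $8^{\lambda(X)-2}$ vertices. There are at most 63 such children, and Lemma 5 applies.

(2) A member of $H_j$ with one or two ports has a parent of level at least $j+1$, so its own level is $j$. There are at most $N/8^{j-1}$ such members. By Lemma 5, applied to each tree, there are no more with three ports.

(3) Members of level $j$ are disjoint and have more than $8^{j-1}$ vertices. The number of ancestors is therefore at most $\sum_j\min\{O(k),\,N/8^{j-1}\}=O(W)$. ∎

**Exposing vertices.** Let $U$ be a list of $O(k)$ distinct vertices. A member of $H$ is *dirty* if it meets $U$. The *pieces* are the singletons of $U$ together with the non-dirty children of dirty members. They partition the trees that meet $U$, and by Lemma 6 there are $O(W)$ of them.

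We find the dirty members by a climb from $U$, in which the first thread to reach a member continues to its parent. Each piece then writes its name on its own side of each of its ports. This tells every piece its neighbors.

### 3.2 A Provisional Hierarchy

Suppose an update turns $G$ into a forest $G'$ of maximum degree three. Let $U$ contain every changed vertex and both endpoints of every changed edge. We expose $U$ and discard the dirty members other than singletons.

The pieces are clusters of $G'$ as well, and those disjoint from $U$ keep their edges and ports. Contracting the pieces in $G'$ gives a forest $Q$ of maximum degree three. For the rest of this section we ignore trees that do not meet $U$, and ports refer to $G'$ unless stated otherwise.

**Ranks.** Root each tree of $Q$. Let $s(P)$ be the number of vertices of $G'$ in the subtree of piece $P$. Choose a child with the largest $s$ as the *heavy* child of $P$, and let $s^-(P)$ be its value of $s$. If $P$ is a leaf, put $s^-(P)=0$. Heavy edges partition $Q$ into heavy paths, and along each path the intervals $(s^-(P),s(P)]$ are consecutive.

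The *rank* $r(P)$ is the largest $i$ such that $(s^-(P),s(P)]$ contains a multiple of $2^i$. It is the highest bit in which the two endpoints differ.

Between two pieces of equal rank on a heavy path there is one of larger rank. This is because an even multiple of $2^i$ lies between any two odd multiples.

**New members.** Let $I(P)$ be the maximal subpath of $P$'s heavy path that contains $P$ and otherwise only pieces of smaller rank. Let $C(P)$ be the union of $I(P)$ and all subtrees hanging from it by non-heavy edges. This set is connected and has at most two ports. The intervals along $I(P)$ have total length $|C(P)|$ and contain no multiple of $2^{r(P)+1}$, so
$$|C(P)|<2^{r(P)+1}. \tag{1}$$

Removing $P$ from $C(P)$ leaves at most three components, each adjacent to $P$. Each equals $C(P')$, where $P'$ has the largest rank on one side of $P$ in $I(P)$, or on the heavy path of a non-heavy child of $P$.

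The sets $C(P)$, together with the members of $H$ contained in pieces, therefore form a hierarchy $A$. Call the members contained in pieces *old* and the others *new*. The children of a new member $C(P)$ are $P$ and the components just described.

**Construction.** Lemma 3(2) gives the values $s(P)$. The subpaths $I(P)$ are found by a climb, as in the list contraction of [7].

Start a thread with an empty subpath at each gap of each heavy path, including both ends. A thread moves to the lower-ranked piece $P$ adjacent to its subpath, records the subpath there, and performs a test-and-set. There are no ties, since the pieces inside the subpath have lower rank than its neighbors. The first thread to reach $P$ stops, and the second continues with $I(P)$. A thread that holds the whole path also stops.

Ranks increase along every thread, so $A$ is built in $O(W)$ work and $O(\log n)$ span.

The hierarchy $A$ need not be balanced. The next two lemmas bound its defects.

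**Lemma 7 (Local bound).** *For every $j\ge0$ and every vertex set $Z$, the number of thin members of $A_j$ that meet $Z$ is $O(|Z|/8^j+|\partial Z|)$.*

*Proof.* Put $t=8^j$, and call a piece *critical* if its rank is at least $3j$.

Let $Y\in A_j$ be thin. Its parent has more than $t$ vertices. That parent is not old, since Definition 4 would then give $\lambda(Y)\ge j$. So the parent is some $C(P)$, and $P$ is critical by (1). The set $Y\cup P$ is connected, and each $P$ arises from at most four members $Y$.

If $Y$ meets $Z$, then $Y\cup P$ either lies in $Z$ or contains both ends of an edge of $\partial Z$. A given edge serves at most six members $Y$ in this way: two that contain one of its ends, and four whose $P$ contains both. It remains to count the critical pieces contained in $Z$.

Let $Z'$ be the union of the pieces contained in $Z$. Each port of $Z'$ is a port of $Z$, or leads to a piece that contains an edge of $\partial Z$. Thus $|\partial Z'|\le3|\partial Z|$.

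Consider a component $K$ of $Z'$ with $z$ vertices, and let $p$ be the number of children of its pieces that lie outside it. Define
$$f(P)=\lfloor s(P)/t\rfloor,\qquad g(P)=f(P)-\sum_{P'\text{ child of }P}f(P')\ \ge0 .$$
The sum of $g$ over $K$ telescopes to $f$ at the top piece minus $f$ at the $p$ outside children. It is therefore at most $z/t+p$.

A critical piece has $f(P)>\lfloor s^-(P)/t\rfloor$. So either $g(P)\ge1$, or $P$ has at least two children with $f\ge1$. At most $z/t+p$ pieces are of the first kind.

For the second kind, consider the pieces of $K$ and outside children that have $f\ge1$. If there are any, they form a rooted tree. Each leaf of this tree is an outside child or has $g\ge1$. So the tree has at most $z/t+2p$ leaves, and fewer branching nodes.

Thus $K$ contains at most $2z/t+3p$ critical pieces. Summing over components proves the lemma. ∎

**Lemma 8 (Global bound).** *There are $O(W)$ pairs $(Y,j)$ such that $Y$ is a thin member of $A_j$.*

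*Proof.* Lemma 7, applied to the union of all trees that meet $U$, shows that $A_j$ has $O(N/8^j)$ thin members. We show that it also has $O(k)$. Summing the smaller bound over $j$ then gives $O(W)$.

Let $Z$ be the union of the dirty members of the old layer $H_j$. Then $|Z|\le8^j|U|$. Also $|\partial Z|\le3|U|$, because every inserted edge has both ends in $U\subseteq Z$. By Lemma 7, it suffices to show that every thin member of $A_j$ meets $Z$.

Suppose $Y\in A_j$ has one or two ports and avoids $Z$. Then $Y$ is covered by non-dirty members of $H_j$. These belong to $A$ and have level at most $j$, so by the maximality of $Y$ they partition it. Their ports are the same in $G$ and $G'$. By Lemma 5, one of them has one or two ports, and by Lemma 6(2) it has level $j$. Hence $\lambda(Y)=j$, and $Y$ is not thin. ∎

### 3.3 Regrouping

The procedure $\mathrm{Regroup}(X)$ chooses the final children of a cluster $X$ of level $j+1\ge1$. Its argument is a list of disjoint members of $A$ with union $X$. Each listed member must be a union of members of $A_j$. We first call it on every tree of $G'$ that meets $U$ and is not a singleton.

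The procedure replaces listed members of size above $8^j$ by their children until none remains. This lists the members of $A_j$ inside $X$. There are two cases.

**Case 1: no listed member is thin.** These members become the children of $X$.

**Case 2: some listed member is thin.** Then $j\ge1$. Refine the list to the members of $A_{j-1}$ inside $X$. Put $\theta=8^{j-1}$, and call a part *small* if it has at most $\theta$ vertices. Initially every part is small.

1. While two small parts are adjacent and one of them has at most two ports, merge them.
2. Merge each remaining small part with at most two ports into an adjacent part of $X$.

The resulting parts become the children of $X$.

In both cases, a child that is listed as a single old member keeps its old subtree. We call $\mathrm{Regroup}$ on all other children in parallel.

**Lemma 9.** *Every call is legal and takes constant time, apart from its recursive calls. The resulting hierarchy is balanced.*

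*Proof.* We first check balance. In Case 1, each child has level at most $j$ and has a port. Since it is not thin, it has level $j$ or three ports.

In Case 2, every merge involves a part with at most two ports, so the merged part has at most $3+2-2=3$. After step 1, all parts have size at most $2\theta$. Each small part with at most two ports has a neighbor in $X$, since $|X|>8\theta$, and none of its neighbors in $X$ is small. In step 2, a part that is not small absorbs at most three small ones. Every child thus has size at most $5\theta\le8^j$, and it either has three ports or has more than $\theta$ vertices. This is Definition 4. The retained old subtrees were already balanced.

Next we check the condition on arguments. Suppose we recurse on a child of level $i+1\le j$. In Case 1 it is a member of $A$ of level above $i$, so it is a union of members of $A_i$. In Case 2 it is listed by members of $A_{j-1}$, and $A_i$ refines $A_{j-1}$.

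Finally, we bound the time. Let $i\in\{j-1,j\}$, and consider the members of $A_i$ inside $X$. Lemma 7 with $Z=X$ shows that $O(1)$ of them are thin, since $|X|/8^i\le64$ and $|\partial X|\le3$. Any other one with at most two ports has more than $8^{i-1}$ vertices, so there are fewer than $8^3$ of those. By Lemma 5, the list has constant length. Each replacement lengthens the list, so it is produced in constant time. Adjacencies and merged ports are read from the stored ports. ∎

**Theorem 10 (Batch updates).** *Given the changed adjacency lists of $O(k)$ distinct vertices, a balanced hierarchy can be updated in $O(W)$ work and $O(\log n)$ span.*

*Proof.* Call an invocation *major* if its argument is listed as a single new member, or if it falls into Case 2. Any other invocation is made by a Case 2 invocation, and itself makes only major ones. We treat it as a constant-time part of its caller.

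Reserve a constant-size slot for each new member of $A$, and for each pair $(Y,j)$ of Lemma 8. Such a $Y$ is a child of a new member $X$, has one or two ports, and satisfies $\lambda(Y)<j<\lambda(X)$. So prefix sums enumerate the slots.

A major invocation on a single new member uses that member's slot. Any other major invocation, say at level $j+1$, uses the slot $(Y,j)$ of a thin member inside its argument. Arguments of equal level are disjoint, so no slot is used twice. By Lemmas 8 and 9, the total work is $O(W)$.

Levels decrease along the recursion, so its span in the binary-forking model is $O(\log n)$. On the PRAM, each slot can serve only one level, which is known in advance. We sort the slots by this level and process the levels in decreasing order, in constant span each. An invocation writes the arguments of its major calls into their slots.

It remains to manage memory. The discarded members of $H$ are the proper ancestors of the roots of the retained subtrees. There are fewer of them than retained subtrees, and a climb collects them before parent pointers are overwritten. We return their records to a stack of free records, and take from it the records of the created members. The structure thus keeps to $O(N)$ words. ∎

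## 4 Batch Queries on Balanced Hierarchies

We follow the plan of [17]: maintain values bottom-up, and compute top-down on the ancestors of the query vertices. We adjoin an identity to each semigroup. Path weights are on edges, and subtree weights may be on edges or vertices.

### 4.1 Summaries and the Compressed Forest

The *skeleton* of a cluster is the smallest subtree that contains the inner endpoints of its ports, with all other vertices of degree two suppressed. It has at most four vertices. The skeleton of a singleton is its vertex. Each member stores the following *summary*:

- its skeleton, with the length of each skeleton edge and the product along it in each direction;
- the total weight inside the member;
- for each port, the marked vertex of the member nearest to the inner endpoint, with its distance.

The skeletons of a member's children, joined by the edges between those children, form a tree of constant size. The member's summary is computed from this tree and the children's summaries in constant time. After an update, one sweep over the created members therefore restores all summaries.

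To answer a batch, we expose its vertices. The skeletons of the pieces, joined by the edges between pieces, form the *compressed forest* $G^*$, a variant of the compressed path tree of [5]. It has $O(W)$ vertices, including every query vertex. Its edges represent internally disjoint paths of $G$. It therefore preserves path products between query vertices, and the median of any three in the same tree.

### 4.2 Batch Connectivity, Subtree and Nearest Marked Vertex Queries

- A connectivity query asks whether two vertices lie in the same tree.
- A subtree query $(u,p)$, for an edge $up$, asks for the total weight on $u$'s side of that edge.
- A nearest-marked-vertex query asks for the marked vertex closest to $v$, where edge lengths are nonnegative.

**Theorem 11.** *A batch of $k$ such queries takes $O(W)$ work and $O(\log n)$ span.*

*Proof.* We sweep down the dirty members, passing along the name of the root. This answers connectivity queries.

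For each port of each dirty member, we also compute two values for the side of that port facing away from the member. These are its total weight, and the marked vertex nearest to the port's outer endpoint, with its distance. For a child of $X$, such a side consists of $O(1)$ siblings, ports, and far sides of ports of $X$. So both values take constant time.

The answer to $(u,p)$ is stored at the port $up$ of the singleton $\{p\}$. The nearest marked vertex to $v$ is $v$ itself, or the best candidate beyond one of its ports. ∎

### 4.3 Batch LCA Queries and Path Queries with Inverses

- An LCA query $(u,v,r)$ asks for the lowest common ancestor of $u$ and $v$ under root $r$. This is the median of the three vertices.
- A path query $(u,v)$ asks for the product of the weights from $u$ to $v$.

**Theorem 12.** *A batch of $k$ LCA queries, or of path queries over a commutative group, takes $O(W)$ work and $O(\log n)$ span. On the PRAM, so does a batch of path minimum or maximum queries.*

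*Proof.* Root $G^*$ and apply Lemma 3(2) and (3). The median of three vertices is the deepest of their three pairwise LCAs. If $R$ denotes the sum from the root, a path sum is $R(u)+R(v)-2R(\mathrm{lca}(u,v))$.

For minima and maxima we use, as in [17], the algorithm of King et al. [18]. It answers $q$ offline path-maximum queries on an $m$-vertex tree in $O(m+q)$ work and $O(\log(m+q))$ span on the EREW PRAM. We run it on $G^*$, after joining the roots to a dummy vertex. ∎

### 4.4 Batch Path Queries over a Semigroup

Ikram et al. [17] observe that $O(W)$ work is impossible for general semigroups, and treat only the special cases above. A small additive term suffices for the general case. The proof is in Appendix B.

**Theorem 13.** *A batch of $k$ path queries over any semigroup takes $O(W+k\alpha(n))$ work and $O(\log n)$ span.*

The extra term vanishes asymptotically unless $k>n/2^{\alpha(n)}$. It is necessary for $k=\Theta(n)$: answering $n$ offline interval queries on $n$ weights can require $\Omega(n\alpha(n))$ semigroup operations [9], and one batch of links builds a path.

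## 5 Ternarizing Arbitrary Degree Trees

We use the chain representation of [17], but without its hash table and randomized list contraction.

Each vertex $v$ becomes a chain, consisting of a *head* followed by one node for each incident edge. An original edge joins its two nodes, and is called *real*. Chain edges have identity weight and length zero. Vertex weights and marks are placed on heads. A pool of $N=3n$ nodes suffices, with unused nodes kept isolated on a stack.

**Queries.** The path between two heads contains exactly the real edges of the original path, in order. Removing a real edge separates the same weights as in the original forest. The median of three heads lies on all three paths between them, so it belongs to the chain of the original median. Thus all queries are preserved.

**Finding edges.** Cuts, edge-weight changes and subtree queries name an edge by its endpoints. To locate it, let every skeleton edge also store one real edge on its path, if there is any.

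Expose the heads of the endpoints. Label each edge of $G^*$ by its positive index if it contains a real edge, and by zero otherwise. The path between the heads of adjacent vertices contains exactly one real edge. Its label sum, computed by Theorem 12, therefore identifies an edge of $G^*$ that stores the desired real edge. Flagging these edges and filtering removes repetitions.

**Cuts and links.** We perform the cuts first. List ranking finds the maximal runs of deleted nodes in each chain. We remove their edges, and join the predecessor of each run to its successor, if it has one.

For links, we take nodes from the stack. For each vertex, we insert its group of new nodes directly after its head, and we then add the real edges.

Each node has separate fields for its previous, next and real edge. Hence writes do not conflict, and a changed node can be reported once, by its first changed field. Each of the two stages changes $O(k)$ nodes and is handled by Theorem 10.

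**Grouping.** With atomic exchange, each occurrence of $v$ in the batch swaps its own index into an initially empty cell belonging to $v$. It takes the returned value as its successor. This chains all occurrences of $v$ in constant work each. We add reverse pointers, rank the lists, and clear the cells.

*Proof of Theorem 1.* Group the batch if necessary, ternarize it as above, and apply Theorems 10–13. Each operation uses a constant number of stages, each of span $O(\log n)$. ∎

## 6 Lower Bounds and Limitations

Theorem 2 is proved in Appendix C. A parallel algorithm can be simulated with a number of probes proportional to its work, so the theorem applies in both of our models.

Theorem 1 does not give deterministic optimal bounds for *ungrouped* batches on the PRAM. Such bounds would have a consequence outside dynamic trees.

Take keys $x_1,\dots,x_m\in[m]$. For each $x\in[m]$, create a center $c_x$ adjacent to a private vertex $p_x$. For each $i$, link a leaf of weight one to $c_{x_i}$. With all other weights zero, the subtree query $(c_x,p_x)$ returns the multiplicity of $x$.

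Optimal bounds for ungrouped batches would thus compute a histogram of $m$ keys from $[m]$ deterministically in $O(m)$ work and $O(\log m)$ span. We know of no such PRAM algorithm.

## 7 Conclusion

A balance condition based on cluster sizes, with an exemption for clusters that have three ports, gives deterministic batch-dynamic trees of arbitrary degree with optimal work and logarithmic span. We have not implemented the structure or optimized its constants.

Three questions remain. Can a batch be grouped deterministically on the PRAM in $O(W)$ work and $O(\log n)$ span? Can path minima avoid the $k\alpha(n)$ term in the binary-forking model? Is $o(\log n)$ span compatible with optimal work when $k=n^{o(1)}$?

# Supplementary Material

## A Parallel Primitives

*Proof of Lemma 3.*

**Prefix sums and sorting.** Prefix sums and filtering are standard in both models. To sort, split the input into blocks of $\Theta(\log n)$ items and count the keys of each block sequentially. Prefix sums over the table of counts give each block its output positions.

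**Sweeps.** With binary forking, recurse from the roots and join on the way back. On the PRAM, sort the nodes by level and process one level at a time.

**Climbs.** With binary forking, start the threads in a parallel loop. On the PRAM, simulate each test-and-set by serving its $O(1)$ directions in turn.

To discard finished threads, we use approximate compaction [16]. On the Common CRCW PRAM, it deterministically moves the $q$ live entries of an array into an array of size $O(q)$, in linear work and $O(\log\log n)$ span. Compact after steps $1,2,4,8,\dots$. A thread that is live after step $2^i$ has just performed at least $2^{i-1}$ steps, which pay for its slot until the next compaction. The work is therefore $O(m)$, and the compactions add $O((\log\log n)^2)$ span.

**List ranking.** For binary forking, [7] gives a randomized linear-work algorithm and a deterministic one with $O(m\log m)$ work. We combine the latter with the coin tossing of [10]. It suffices to treat cycles, since the Euler tour of a list is a cycle. An element that is its own successor is finished.

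One contraction round works as follows. Color the unfinished elements by their indices, and then recolor twice. In a recoloring, an element takes as its color the first bit position in which it differs from its successor, paired with its own bit there. This yields a proper coloring with $O(\log\log m)$ colors.

Call the local minima *rulers*. Every unfinished cycle has a ruler, and at most half the elements are rulers. Consecutive rulers are $O(\log\log m)$ apart, since the colors between them rise and then fall. Each ruler passes a token to the next ruler and back. The token splices out the elements in between and records their offsets.

After $\lceil\log_2\log_2m\rceil$ rounds, at most $m/\log_2m$ elements are unfinished. Filter them and apply pointer jumping for $\lceil\log_2m\rceil$ rounds. Each element learns the least index on its cycle and its weighted distance from that element. Finally, each ruler recursively passes positions to the elements it removed. The total work is $O(m)$.

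On the PRAM, we compact after each round and schedule the tokens as in a climb. Contraction and its reversal then take $(\log\log n)^{O(1)}$ span.

With binary forking, no barrier is needed between rounds, because all communication consists of meetings between current neighbors. At a meeting, both parties store their message and state and then test-and-set a flag. The first to arrive stops. The second resets the flag and resumes both. When exchanging colors or pointers, an element attends its two meetings in parallel.

During contraction, a meeting uses a cell at the earlier element of the pair, chosen by the parity of the round. This reuse is safe, because a new successor learns of that element only through its token in the preceding round. During pointer jumping we can afford a fresh cell for every meeting.

Along any chain of instructions, the meetings advance in round or in the steps within a round. Contraction and its reversal therefore have span $(\log\log m)^{O(1)}$ after the threads are started, and pointer jumping has span $O(\log m)$.

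**LCA.** On the PRAM, this is the theorem of [20]. With binary forking, use range minima on the depths along the Euler tour. The deterministic structure of [7] is built in linear work and logarithmic span, and has constant query time. ∎

## B Batch Path Queries over a Semigroup

We use shortcuts of the kind found in [2, 8].

*Proof of Theorem 13.* Let $Y\subseteq Y'$ be members. For each port $e'$ of $Y'$, all paths from $Y$ across $e'$ leave $Y$ through the same port $e$. The *transfer* from $Y$ to $Y'$ records, for each $e'$, this port $e$ and the products in both directions between the inner endpoints of $e$ and $e'$. Transfers have constant size and compose in constant time. A transfer from a child to its parent is computed from the summaries in constant time.

Expose the query vertices. For a query $(u,v)$ with distinct connected endpoints, find their lowest common member $X$ using Lemma 3(3) on the dirty members. Put $\ell=\lambda(X)-1$. The children of $X$ that contain $u$ and $v$ belong to $H_\ell$. Given the transfers from $\{u\}$ and $\{v\}$ to these children, the answer takes constant time.

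Form a layered forest whose nodes are the pairs $(Y,j)$ such that $Y\in H_j$ is dirty and has a port. Link each node to the node containing it in layer $j+1$, if there is one. Put $j_0=\lceil\log_8(1+N/k)\rceil$. By Lemma 6(2), this forest has $O(W)$ nodes, and layer $j_0+b$ has $O(k/8^b)$ nodes.

Define $F_0(a)=a+1$, and let $F_{d+1}(a)$ be the result of applying $F_d$ to $a$ a total of $a+1$ times. As in [11], $\alpha(n)=\min\{d:F_d(1)\ge n\}$.

We claim that for $a\ge1$, the integers in $[a,F_d(a))$ form a tree rooted at $a$ with three properties. Its depth is at most $d$, parents are smaller than their children, and each $b$ has at most $bd$ children.

The claim is trivial for $d=0$. For the inductive step, put $a_0=a$ and $a_{i+1}=F_d(a_i)$. Take the trees on $[a_i,a_{i+1})$ for $0\le i\le a$, and make $a_1,\dots,a_a$ children of $a$. This proves the claim.

Use the tree with $a=1$ and $d=\alpha(n)$, restricted to the $O(\log n)$ relevant integers. It is computed once, at initialization.

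For each edge $(b,b')$ of this tree, with $b<b'$, take a copy of layers $j_0+b$ through $j_0+b'$. A top-down sweep gives each of its nodes a pointer and a transfer to its ancestor in layer $j_0+b'$, if it has one. The copy has $O(k/8^b)$ nodes. All sweeps run together, with total work
$$O\Big(\sum_{b\ge1}bd\cdot k/8^b\Big)=O(k\alpha(n)).$$

A query ascends one layer at a time until it reaches layer $\min\{\ell,j_0+1\}$. If $\ell$ is larger, it follows the shortcuts along the tree path from $1$ to $\ell-j_0$. Each query takes $O(j_0+\alpha(n))$ steps, which gives the stated bounds. ∎

## C The Cell-Probe Lower Bound

The permutation grid, the accounting over a time tree, and the separator below all come from [19]. We choose the shape of the grid to fit the batch size.

*Proof of Theorem 2.* Let $w=\Theta(\log n)$ be the length of words and addresses. Put
$$K=\min\big\{\lfloor n/3\rfloor,\ \max\{k,\lceil\sqrt n\,\rceil\}\big\},$$
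and let $m$ be the largest power of two with $K(m+1)\le n$. Then $m\ge2$, $\log m=\Theta(\log(1+n/k))$, and $\log K!=\Omega(K\log n)$.

We use $O(m)$ groups of $K$ operations, each issued as $\lceil K/k\rceil$ batches. It suffices to prove that the total number $M$ of probes has expectation $\Omega(mK\log m)$. We fix any random bits of the structure.

**The input.** Take columns $0,\dots,m$ of $K$ vertices each. Join columns $i-1$ and $i$ by a perfect matching $\pi_i$, initially the identity. There are $m$ steps, which visit the positions $i$ in bit-reversal order.

The step at position $i$ cuts $\pi_i$ and links an independent, uniformly random permutation in its place. It then asks, for every $x$, whether vertex $x$ of column $0$ is connected to vertex $\sigma(x)$ of column $i$, where $\sigma=\pi_i\circ\dots\circ\pi_1$. All answers are yes, and any other $\sigma$ would produce a no.

Build a complete binary tree over the steps. Fix an internal node $z$, whose left and right halves $L$ and $R$ have $\ell_z$ steps each. The positions visited in $L$ and $R$ alternate, beginning with $L$. Hence, given all permutations chosen outside $L$, the compositions $\sigma$ queried in $R$ determine those chosen in $L$, one after another.

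**The encoding.** Let $M_z$ be the number of probes in $L\cup R$. Let $I_z$ be the set of cells read during $R$ whose latest write, at the time of the read, was in $L$. Each read is counted for at most one $z$, so $\sum_z|I_z|\le M$. Also $\sum_zM_z\le M\log_2m$.

Encode the addresses of the cells in $I_z$, and their contents at the end of $L$. Also encode a set $S$ that avoids every cell written in $L$, and contains every other cell read in $R$.

To bound the cost of $S$, note that a random set separates two given disjoint sets of total size $q$ with probability $2^{-q}$. There are at most $2^{(w+1)q}$ such pairs. So some fixed list of $O(wq2^q)$ sets contains a separator for every pair. Here $q\le M_z$, so the whole encoding has $O(w|I_z|+M_z+w)$ bits.

**The decoding.** The decoder knows the permutations chosen outside $L$, and hence the memory at the start of $L$. It simulates $R$ and serves each read by the first rule that applies:

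1. If the cell was already written during $R$, use that value.
2. If the cell is in $I_z$, use the encoded value.
3. If the cell is in $S$, use its value at the start of $L$.
4. Otherwise, abort.

Every value used is correct, and the true execution never aborts. For each group of queries, the decoder tries all $K!$ candidates for $\sigma$, rolling back after each failure. A wrong candidate aborts or produces a no. The decoder therefore finds the true compositions, and recovers $\ell_z$ independent uniform permutations.

The expected length of the encoding is thus at least $\ell_z\log_2K!$. Since $\sum_z\ell_z=\frac m2\log_2m$, summing over $z$ gives
$$\tfrac m2\log_2m\cdot\log_2K!\ \le\ O\big((w+\log m)\,\mathbb E[M]+mw\big).$$
As $w+\log m=O(\log n)$ and $\log K!=\Omega(K\log n)$, we obtain $\mathbb E[M]=\Omega(mK\log m)$. ∎
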